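\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ex}{\big|\big|\ }

\title[Second main theorems for moving hyperplanes]{A short proof of
Quang's truncated second main theorems for moving hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of S. D. Quang's second main theorems with
truncated counting functions for possibly degenerate meromorphic
mappings of $\C^m$ into $\P^n(\C)$ and moving hyperplanes. The earlier
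proof rests on an inductively constructed chain of minimal sets. We
replace this chain by a pigeonhole count in a single basis.
\end{abstract}

\def\thefootnote{}
\footnotetext{2020 Mathematics Subject Classification: Primary 32H30,
32A22; Secondary 30D35.\\
Key words and phrases: second main theorem, moving hyperplane,
truncated counting function, Wronskian.}

\maketitle

\section{Introduction}

Ru and Stoll \cite{RS} extended the second main theorem to moving
hyperplanes, counting all intersections with full multiplicity.
Truncated versions came later. Ru \cite{Ru} obtained one for
nondegenerate curves, and Ru and Wang \cite{RW} allowed the curve to be
degenerate. We fix some notation before quoting their result and its
improvements.

Let $f:\C^m\to\P^n(\C)$ and $a_1,\dots,a_q:\C^m\to\P^n(\C)^*$ be
meromorphic mappings, with reduced representations $(f_0:\cdots:f_n)$
and $(a_{i0}:\cdots:a_{in})$, and put $(f,a_i)=\sum_v a_{iv}f_v$. The
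$a_i$ are \emph{in general position} if no $n+1$ of the vectors
$(a_{i0},\dots,a_{in})$ have identically vanishing determinant. Let $\M$
be the field of meromorphic functions on $\C^m$, and let $\R$ be the
subfield generated over $\C$ by the quotients $a_{iv}/a_{iw}$ with
$a_{iw}\not\equiv0$. Our standing hypothesis is
\begin{equation}\tag{H}
\begin{gathered}
a_1,\dots,a_q\text{ are in general position},\qquad
(f,a_i)\not\equiv0\quad(1\le i\le q),\\
f_0,\dots,f_n\text{ span a space of dimension $k+1$ over $\R$.}
\end{gathered}
\end{equation}
The sign $||$ marks an assertion valid for all $r>1$ outside a set of
finite Lebesgue measure, and $S(r)$ stands for any term of the form
$$o(T_f(r))+O\Bigl(\max_{1\le i\le q}T_{a_i}(r)\Bigr).$$

\begin{thmA}[Ru--Wang {\cite[Theorem 1.3]{RW}}]
Assume {\rm(H)}, $m=1$ and $q\ge2n+1$. Then
$$\ex\frac{q}{n(2n+1)}T_f(r)\le\sum_{i=1}^qN^{[n]}_{(f,a_i)}(r)+S(r).$$
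\end{thmA}

Thai and Quang \cite{TQ} raised the coefficient to $q/(2n+1)$, for every
$m$. Quang then brought the rank of $f$ into both the coefficient and
the truncation level.

\begin{thmB}[Quang {\cite[Theorem 1.1(a)]{Q16}}]
Assume {\rm(H)} and $q\ge2n-k+2$. Then
$$\ex\frac{q}{2n-k+2}T_f(r)\le\sum_{i=1}^qN^{[k]}_{(f,a_i)}(r)+S(r).$$
\end{thmB}

The aim of this note is a short proof of the following stronger theorem,
which is the main result of \cite{Q19}.

\begin{theorem}[Quang]\label{main}
Assume {\rm(H)}, $k\ge1$ and $q\ge2n-k+2$. Then
\begin{align*}
&\mathrm{(a)}\quad\ex\frac{q-(n-k)}{n+2}T_f(r)
\le\sum_{i=1}^qN^{[k]}_{(f,a_i)}(r)+S(r),\\
&\mathrm{(b)}\quad\ex\frac{q-2(n-k)}{k(k+2)}T_f(r)
\le\sum_{i=1}^qN^{[1]}_{(f,a_i)}(r)+S(r).
\end{align*}
\end{theorem}

\noindent\textit{Remark.} 1) If $k=0$, the quotients of the $f_v$ lie in
$\R$, so $T_f(r)=S(r)$. Then (a), and Corollary \ref{cor} and Theorem
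\ref{large} below, are trivial, while the coefficient in (b) is
undefined. We therefore assume $k\ge1$ from now on.

2) For $q\ge2n-k+2$ we have $\frac{q-2(n-k)}{q}\ge\frac{k+2}{2n-k+2}$,
and also $k(2n-k+2)=(n+1)^2-(n+1-k)^2\le n(n+2)$. So (b) contains the
next statement.

\begin{corollary}[Quang]\label{cor}
Assume {\rm(H)} and $q\ge2n+1$. Then
$$\ex\frac{q}{n(n+2)}T_f(r)\le\sum_{i=1}^qN^{[1]}_{(f,a_i)}(r)+S(r).$$
\end{corollary}

The main task in proving Theorem \ref{main} is to find, among any
$2n-k+2$ targets, a few whose counting functions already bound $T_f$. In
\cite{Q19} they are found by building a chain of minimal sets. At each
stage one shows that two subspaces meet, and that the new set meets the
span of the old ones in exactly a line. A rank computation then bounds
the sizes of the sets, and the chain determines a block triangular
matrix of Wronskians. (The lemma on this matrix was amended in
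\cite{Q20}, with no effect on the theorems.)

Our observation is that no chain is needed. Choose a basis among the
$2n-k+2$ functions attached to the targets, and expand the other
$2(n-k)+1$ functions in it. A given basis element is missing from at
most $n-k$ expansions. Hence some $n-k+1$ expansions share a basis
element, and, for the same reason, they together involve the whole
basis. These $n-k+1$ functions and the basis are the $n+2$ targets behind
(a). Dropping the superfluous expansions gives (b). The analytic step
also becomes shorter, since it uses only the linear span of the
differentiated expansions and requires no block structure.

The other ingredients are known. The use of a Wronskian goes back to
Cartan \cite{C}. Several linear relations are differentiated and
combined in \cite{BM} for function fields, and in
\cite{RW,TQ,Q16,Q19} for moving targets; our determinant is a variant of
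those in \cite{Q16,Q19}. Sorting the counting functions and averaging is
Quang's device, and the numbers $k+1\pm l$ of Lemma \ref{select} occur
in his proof too. Expansions in a fixed basis correspond to the
fundamental circuits of matroid theory \cite{O}.

For completeness we also derive the remaining theorem of \cite{Q19},
which concerns large $q$. Here we keep Quang's choice of targets, which
already uses the count \eqref{count} below.

\begin{theorem}[Quang]\label{large}
Assume {\rm(H)} and $q\ge(n-k)(k+1)+n+2$. Then
$$\ex\frac{q}{k+2}T_f(r)\le\sum_{i=1}^qN^{[k]}_{(f,a_i)}(r)+S(r).$$
\end{theorem}

\section{Basic notions and auxiliary results}

We refer to \cite{NO} for the standard facts recalled here. For
$0\ne\varphi\in\M$, let $\nu^0_\varphi$ and $\nu^\infty_\varphi$ be its
divisors of zeros and poles. Divisors are compared along each
irreducible hypersurface. The counting function of a divisor $\nu$ is
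$N(r,\nu)$, and
$N^{[\kappa]}_\varphi(r)=N(r,\min\{\nu^0_\varphi,\kappa\})$. Write
$\int_r$ for the mean over the sphere $\|z\|=r$, and put
$\|f\|=\max_v|f_v|$. Then
$$T_f(r)=\int_r\log\|f\|-\int_1\log\|f\|,\qquad
m(r,\varphi)=\int_r\log^+|\varphi|,$$
and $T(r,\varphi)=m(r,\varphi)+N(r,\nu^\infty_\varphi)$. Jensen's formula
reads
$$\int_r\log|\varphi|=N(r,\nu^0_\varphi)-N(r,\nu^\infty_\varphi)+O(1).$$

Since $k\ge1$, the mapping $f$ is nonconstant, so $S(r)$ absorbs bounded
terms. Call an effective divisor \emph{small} if its counting function
is $O(\max_iT_{a_i}(r))+O(1)$. Every $c\in\R$ satisfies
$T(r,c)=O(\max_iT_{a_i}(r))+O(1)$. By the first main theorem, the
divisors of zeros and poles of a nonzero $c\in\R$ are small, and so is
the zero divisor of a nonzero component $a_{iv}$.

For $\alpha\in\Z_+^m$, let $\D^\alpha$ be the corresponding partial
derivative; it acts on vectors coordinatewise. A weak form of the lemma
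on the logarithmic derivative is enough for us.

\begin{lemma}[see {\cite{V}} and {\cite[Lemma 3.11]{Sh}}]\label{lld}
If $0\ne u\in\M$ and $\alpha\in\Z_+^m$, then
$$\ex m(r,\D^\alpha u/u)=o(T(r,u))+O(1).$$
\end{lemma}

Along an irreducible hypersurface, one differentiation lowers the order
of a function by at most one, and it creates no new pole. Therefore
\begin{equation}\label{pole}
\nu^\infty_{\D^\alpha u/u}\le\min\{\nu^0_u,\kappa\}+\kappa\,\nu^\infty_u
\qquad(|\alpha|\le\kappa).
\end{equation}

The last tool is the classical criterion for generalized Wronskians
(compare \cite[Proposition 4.5]{F}). We recall its proof.

\begin{lemma}\label{wr}
If the coordinates of $u\in\M^s$ are linearly independent over $\C$,
then the vectors $\D^\alpha u$ with $|\alpha|\le s-1$ span $\M^s$ over
$\M$.
\end{lemma}

\begin{proof}
Let $E_j$ be the span of the $\D^\alpha u$ with $|\alpha|\le j$. As
$\dim E_0=1$, we have $E_j=E_{j+1}$ for some $j\le s-1$, and this $E_j$
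is stable under differentiation. Take its basis in reduced row echelon
form. A first derivative of a basis vector lies in $E_j$ and vanishes in
all pivot positions, so it is zero. Thus $E_j$ has a constant basis. If
$E_j\ne\M^s$, a nonzero linear form with constant coefficients would
vanish on $E_j$, and hence on $u$, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{large}}

Let $V$ be the $\R$-span of $f_0,\dots,f_n$. For each $i$, choose a
component $a_i^*\not\equiv0$ of $a_i$ and put
$g_i=(f,a_i)/a_i^*\in V\setminus\{0\}$. By general position and Cramer's
rule, any $n+1$ of the $g_i$ span $V$.

We call $B\subset\{1,\dots,q\}$ a \emph{base} if $(g_i)_{i\in B}$ is a
basis of $V$. Given a base, for each index $t\notin B$ we write
$$g_t=\sum_{i\in B_t}c_{ti}g_i,\qquad B_t\subset B,\quad
c_{ti}\in\R\setminus\{0\}.$$
For $i\in B$, the span of the other $k$ basis elements is a proper
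subspace of $V$. It therefore contains $g_j$ for at most $n$ indices
$j$, and $k$ of these belong to $B$. This proves:
\begin{equation}\label{count}
\text{each $i\in B$ is missing from $B_t$ for at most $n-k$ indices
$t\notin B$.}
\end{equation}

All the analysis is contained in the following lemma.

\begin{lemma}\label{key}
Let $B$ be a base, $P$ a set of indices outside $B$, and $\kappa\ge1$ an
integer. Suppose that the sets $B_t$ $(t\in P)$ cover $B$, have a common
element, and have at most $\kappa+1$ elements each. Then
$$\ex T_f(r)\le\sum_{j\in B\cup P}N^{[\kappa]}_{(f,a_j)}(r)+S(r).$$
\end{lemma}

\begin{proof}
Put $J=B\cup P$ and $d=\sharp J-1$. We construct $0\ne\Phi\in\M$ such
that the $\Phi f_v$ have small proximity functions and few poles.

\smallskip
\emph{The function $\Phi$.} Let $(e_j)_{j\in J}$ be the standard basis
of $\M^J$, and let $Z$ be the $d$-dimensional subspace of vectors with
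coordinate sum zero. For $t\in P$ set
$$w_t=\sum_{i\in B_t}c_{ti}g_i\,e_i-g_te_t
=\sum_{i\in B_t}c_{ti}g_i\,(e_i-e_t).$$
The functions $c_{ti}g_i$ $(i\in B_t)$ are linearly independent over
$\C$. By Lemma \ref{wr}, the vectors $\D^\alpha w_t$ $(|\alpha|\le\kappa)$
have the same span as the vectors $e_i-e_t$ $(i\in B_t)$. Now let $t$
run through $P$, and let $i_0$ be a common element of the $B_t$. The
total span contains $e_{i_0}-e_t$ for every $t\in P$. Since the $B_t$
cover $B$, it also contains $e_{i_0}-e_i$ for every $i\in B$. So it
equals $Z$.

List all these vectors $\D^\alpha w_t$ in order of nondecreasing
$|\alpha|$, and delete each one that is a linear combination of its
predecessors. The $d$ survivors are the rows of a matrix
$M=(M_{\rho i})$ of rank $d$ whose $d+1$ columns add up to zero. Hence
all maximal minors of $M$ equal $\pm W$ for one function $W\not\equiv0$.
Put $\Phi=W/\prod_{i\in J}g_i$. Then
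\begin{equation}\label{det}
\Phi g_j=\pm\det\bigl(M_{\rho i}/g_i\bigr)_{1\le\rho\le d,\
i\in J\setminus\{j\}}\qquad(j\in J),
\end{equation}
and each nonzero entry in column $i$ has the form
\begin{equation}\label{entry}
c\,\frac{\D^\alpha u}{u},\qquad u=cg_i,\quad c\in\R\setminus\{0\},\quad
|\alpha|\le\kappa.
\end{equation}
As $B$ is a base, each $\Phi f_v$ is an $\R$-linear combination of the
determinants \eqref{det}.

\smallskip
\emph{Proximity functions.} Multiply every $g_i$ by the same nonzero
$h\in\M$, keeping the labels $(\alpha,t)$ of the rows. By Leibniz's rule,
the row $\D^\alpha w_t$ becomes $h\D^\alpha w_t$ plus a combination of
vectors $\D^\beta w_t$ with $|\beta|<|\alpha|$. These are combinations
of earlier rows of $M$. So $W$ is multiplied by $h^d$, and the
determinants \eqref{det} do not change. We may therefore compute them
with $u=cg_i/f_w$ in \eqref{entry}, for a fixed $f_w\not\equiv0$. For
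this $u$ we have $T(r,u)=O(T_f(r))+S(r)$, and Lemma \ref{lld} gives
$$\ex m(r,\Phi f_v)=S(r)\qquad(0\le v\le n).$$

\smallskip
\emph{Poles.} Return to $u=cg_i=c\,(f,a_i)/a_i^*$. By \eqref{pole}, the
pole divisor of \eqref{entry} is at most
$\min\{\nu^0_{(f,a_i)},\kappa\}$ plus a small divisor. Each term of a
determinant takes one entry from each of its columns. Hence there is a
small divisor $\sigma$ with
$$\nu^\infty_{\Phi f_v}\le\sum_{i\in J}\min\{\nu^0_{(f,a_i)},\kappa\}
+\sigma\qquad(0\le v\le n).$$
The same bound holds for $\nu^\infty_\Phi$, because the $f_v$ have no
common zero in codimension one.

\smallskip
Jensen's formula now finishes the proof:
\begin{align*}
\ex T_f(r)&=\int_r\log\|\Phi f\|-\int_r\log|\Phi|+O(1)\\
&\le\sum_{v=0}^nm(r,\Phi f_v)+N(r,\nu^\infty_\Phi)+O(1)
\le\sum_{i\in J}N^{[\kappa]}_{(f,a_i)}(r)+S(r).\qedhere
\end{align*}
\end{proof}

Next we choose the targets. Put $p=2n-k+2$.

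\begin{lemma}\label{select}
Every set $A\subset\{1,\dots,q\}$ of $p$ indices contains a set $J$ of
$k+1+l$ indices, for some $l$ with $1\le l\le\min\{k,n-k+1\}$, such that
$$\ex T_f(r)\le\sum_{j\in J}N^{[k+1-l]}_{(f,a_j)}(r)+S(r).$$
\end{lemma}

\begin{proof}
Choose a base $B\subset A$ and an element $i_0\in B$. The set
$A\setminus B$ has $2(n-k)+1$ elements. By \eqref{count}, we can pick
$n-k+1$ indices $t$ in it with $i_0\in B_t$. By \eqref{count} again,
their sets $B_t$ cover $B$. Let $(B_t)_{t\in P}$ be a minimal subcover
and put $l=\sharp P$, so that $1\le l\le n-k+1$.

By minimality, each of these $l$ sets has an element belonging to none
of the others. So each set misses at least $l-1$ elements of $B$, that
is, $\sharp B_t\le k+2-l$. If $l\ge2$, the $l$ elements just mentioned
differ from $i_0$; thus $l\le k$ in all cases. Apply Lemma \ref{key}
with $\kappa=k+1-l$, and take $J=B\cup P$.
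\end{proof}

In the next two proofs the chosen targets depend on $r$. Only finitely
many choices are possible, so one exceptional set and one term $S(r)$
serve for all of them.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix $r$. Put $x_i=N^{[k]}_{(f,a_i)}(r)$ for (a), and
$x_i=N^{[1]}_{(f,a_i)}(r)$ for (b). Let $A$ be the set of indices of the
$p$ smallest $x_i$, and take $J\subset A$ and $l$ from Lemma
\ref{select}. Each of the $q-p$ numbers $x_i$ with $i\notin A$ is at
least the average of the $x_j$ over $J$. Hence
\begin{equation}\label{avg}
\sum_{i=1}^qx_i\ge\Bigl(1+\frac{q-p}{k+1+l}\Bigr)\sum_{j\in J}x_j.
\end{equation}

(a) Lemma \ref{select} gives $||\ T_f(r)\le\sum_{j\in J}x_j+S(r)$. Since
$k+1+l\le n+2$, the factor in \eqref{avg} is at least
$$1+\frac{q-p}{n+2}=\frac{q-(n-k)}{n+2}.$$

(b) Lemma \ref{select} gives
$||\ T_f(r)\le(k+1-l)\sum_{j\in J}x_j+S(r)$. Since $1\le l\le k$, the
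factor in \eqref{avg}, divided by $k+1-l$, is
\[
\frac{q-p+k+1+l}{(k+1)^2-l^2}\ge\frac{q-2(n-k)}{k(k+2)}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{large}]
Put $s=n-k+1$; the hypothesis says that $q\ge(k+2)s$. Fix $r$, and number
the targets so that the $x_i=N^{[k]}_{(f,a_i)}(r)$ are nondecreasing.
Extend $g_1$ to a basis taken from $g_1,\dots,g_{n+1}$. This gives a
base $B=\{j_0,\dots,j_k\}$ with $1=j_0<\dots<j_k\le n+1$, so that
$j_\mu\le s+\mu\le\mu s+1$ for $1\le\mu\le k$.

By \eqref{count}, at most $(k+1)(n-k)$ indices $t\notin B$ have
$B_t\ne B$. Hence some index $j_{k+1}\le(k+1)s+1$ outside $B$ has
$B_{j_{k+1}}=B$. Lemma \ref{key}, with $P=\{j_{k+1}\}$ and $\kappa=k$,
gives $||\ T_f(r)\le\sum_{\mu=0}^{k+1}x_{j_\mu}+S(r)$. Finally, as the
$x_i$ are nondecreasing,
\[
\sum_{\mu=0}^{k+1}x_{j_\mu}\le\sum_{\mu=0}^{k+1}x_{\mu s+1}
\le\frac1s\sum_{i=1}^{(k+2)s}x_i\le\frac{k+2}{q}\sum_{i=1}^qx_i.\qedhere
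\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} W. D. Brownawell and D. W. Masser, \emph{Vanishing sums in
function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100}
(1986), 427--434.

\bibitem{C} H. Cartan, \emph{Sur les z\'eros des combinaisons
lin\'eaires de $p$ fonctions holomorphes donn\'ees}, Mathematica (Cluj)
\textbf{7} (1933), 5--31.

\bibitem{F} H. Fujimoto, \emph{Non-integrated defect relation for
meromorphic maps of complete K\"ahler manifolds into
$P^{N_1}(\C)\times\cdots\times P^{N_k}(\C)$}, Japan. J. Math.
\textbf{11} (1985), 233--264.

\bibitem{NO} J. Noguchi and T. Ochiai, \emph{Geometric function theory
in several complex variables}, Transl. Math. Monogr. 80, Amer. Math.
Soc., Providence, RI, 1990.

\bibitem{O} J. Oxley, \emph{Matroid theory}, 2nd ed., Oxford Univ.
Press, Oxford, 2011.

\bibitem{Q16} S. D. Quang, \emph{Second main theorems for meromorphic
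mappings intersecting moving hyperplanes with truncated counting
functions and unicity problem}, Abh. Math. Semin. Univ. Hambg.
\textbf{86} (2016), 1--18; arXiv:1402.3156.

\bibitem{Q19} S. D. Quang, \emph{Second main theorems for meromorphic
mappings and moving hyperplanes with truncated counting functions},
Proc. Amer. Math. Soc. \textbf{147} (2019), 1657--1669;
arXiv:1806.01647.

\bibitem{Q20} S. D. Quang, Erratum to \cite{Q19}, Proc. Amer. Math. Soc.
\textbf{148} (2020), 3195--3197.

\bibitem{Ru} M. Ru, \emph{A uniqueness theorem with moving targets
without counting multiplicity}, Proc. Amer. Math. Soc. \textbf{129}
(2001), 2701--2707.

\bibitem{RS} M. Ru and W. Stoll, \emph{The second main theorem for
moving targets}, J. Geom. Anal. \textbf{1} (1991), 99--138.

\bibitem{RW} M. Ru and J. T.-Y. Wang, \emph{Truncated second main
theorem with moving targets}, Trans. Amer. Math. Soc. \textbf{356}
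(2004), 557--571.

\bibitem{Sh} B. Shiffman, \emph{Introduction to the Carlson--Griffiths
equidistribution theory}, in: Lecture Notes in Math. 981, Springer,
Berlin, 1983, 44--89.

\bibitem{TQ} D. D. Thai and S. D. Quang, \emph{Second main theorem with
truncated counting function in several complex variables for moving
targets}, Forum Math. \textbf{20} (2008), 163--179.

\bibitem{V} A. Vitter, \emph{The lemma of the logarithmic derivative in
several complex variables}, Duke Math. J. \textbf{44} (1977), 89--104.

\end{thebibliography}

\end{document}
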